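\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,total={5.5in,8.5in}]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\one}{\mathbf{1}}

\title{Calabi--Yau structures for multiplicative preprojective algebras, without fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

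\maketitle

\begin{abstract}
We give a short proof of two theorems of Bozec, Calaque and Scherotzke: the multiplicative moment map of a quiver carries a $1$-Calabi--Yau structure, and the differential graded multiplicative preprojective algebra carries a $2$-Calabi--Yau structure. Both follow from one formula, which writes the logarithmic derivative of the moment map as a sum of commutators. The argument treats all quivers at once, uses no gluing theorem, and works over any field.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver with edge set $E$, and let $\overline Q$ be its double. The preprojective algebra of $Q$ is obtained from $k\overline Q$ by killing $\mu_{\mathrm{add}}=\sum_{e\in E}[e,e^*]$. Its Calabi--Yau properties can be traced to the formula
\[
d\mu_{\mathrm{add}}=\sum_{e\in E}\big([e,de^*]-[e^*,de]\big),
\]
which pairs the arrows of $\overline Q$ with a basis of the bimodule of noncommutative $1$-forms.

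In the multiplicative theory of Crawley-Boevey and Shaw~\cite{CBS}, the place of $\mu_{\mathrm{add}}$ is taken by an ordered product
\[
\mu=\prod_{a\in\overline E}(1+aa^*)^{\epsilon(a)},
\]
a unit in a localization $k\overline Q_{loc}$ of the path algebra. Imposing the relation $\mu=q$ up to homotopy gives a dg-algebra $\Upsilon^q(Q)$. In characteristic zero, Bozec, Calaque and Scherotzke proved that the morphism $\coprod_v k[z_v^{\pm1}]\to k\overline Q_{loc}$ defined by $\mu$ is $1$-Calabi--Yau and that $\Upsilon^q(Q)$ is $2$-Calabi--Yau \cite[Theorems 4.8 and 4.11]{BCS}. They first treat the quiver $A_2$ and a ``pair-of-pants'' cospan, each by a computation followed by a general theorem on cyclic lifts. They then reach an arbitrary quiver by fusion, that is, by repeated use of the gluing theorem of Brav and Dyckerhoff~\cite{BD}. One more gluing produces $\Upsilon^q(Q)$.

We show that the multiplicative case can be handled as directly as the additive one, in three steps.
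\begin{enumerate}
\item The Leibniz rule gives
\[
d\mu\,\mu^{-1}=\sum_{a\in\overline E}[x_a,\omega_a]
\]
for explicit elements $x_a$ and $1$-forms $\omega_a$, where both $(dx_a)$ and $(\omega_a)$ are bases of the bimodule of $1$-forms (Proposition~\ref{prop:key}).
\item The tensor $\sum_a\omega_a\otimes dx_a$ is then the null-homotopy required for a relative Calabi--Yau structure. It is non-degenerate because it pairs two bases, and it has a unique cyclic lift for degree reasons (Theorem~\ref{thm:relative}).
\item Adding two terms to this tensor gives a Hochschild $2$-cycle of $\Upsilon^q(Q)$, which again pairs two bases (Theorem~\ref{thm:absolute}).
\end{enumerate}

\subsection*{Description of the paper}

Section~\ref{sec:CY} recalls the definitions and gives two elementary criteria, one for non-degeneracy and one for cyclic lifts. Section~\ref{sec:Gm} writes down the two chains attached to $k[z^{\pm1}]$ that we need. Section~\ref{sec:preproj} proves the commutator formula and both theorems. Section~\ref{sec:comparison} checks that the structures obtained are those of~\cite{BCS}. The proofs rely only on standard facts about bimodule resolutions and Hochschild complexes.

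\subsection*{Related works}

The elements $x_a$ come from Crawley-Boevey and Shaw. Modulo the relation $\mu=q$ they are, up to scalars, the elements $c_a$ of \cite[Lemmas 3.2 and 3.3]{CBS}, used there to dualize a three-term bimodule complex. Kaplan and Schedler \cite[\S2.2 and \S3]{KS} showed that $a\mapsto c_a$ is an isomorphism between the multiplicative preprojective algebras for two opposite orderings, and that the complex is self-dual. Together with a free product property, this gives the bimodule Calabi--Yau property of the underived algebra when $Q$ is connected and contains an unoriented cycle. Proposition~\ref{prop:key} is a version of these computations that holds in $k\overline Q_{loc}$, before any relation is imposed. Our contribution is to observe that, in this form, one identity yields both the relative Hochschild class and its non-degeneracy.

The short bimodule resolution that we use is that of Cuntz and Quillen~\cite{CQ}. Checking non-degeneracy on an explicit tensor in this resolution is the method used by Yeung~\cite{Yeung} for Calabi--Yau completions; the first version of that paper also treats star-shaped quivers. Obtaining cyclic lifts from the vanishing of higher Hochschild homology is an idea of de Thanhoffer de V\"olcsey and Van den Bergh \cite[\S5]{TV}, extended to morphisms in \cite[Theorem 2.5]{BCS}. In those works the vanishing is deduced from non-degeneracy, whereas here it is immediate.

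There are also geometric approaches to such statements, through wrapped Fukaya categories when $q=1$ (see the introduction of~\cite{KS}) and through microlocal sheaves~\cite{KL}.

\section{Calabi--Yau structures}\label{sec:CY}

\subsection{Conventions and definitions}

Let $k$ be any field, $V$ a finite set, and $R=\bigoplus_{v\in V}ke_v$ the product of $V$ copies of $k$. An \emph{algebra} is a dg-algebra $\cB$ with a morphism $R\to\cB$, or equivalently a dg-category with object set $V$. Morphisms of algebras are the identity on $R$. Gradings are homological and differentials are denoted by $\partial$. The cone of $\phi:M\to N$ is $N\oplus\sigma M$, where $\sigma$ has degree $1$ and $\partial(\sigma m)=\phi(m)-\sigma\partial m$. We always write $[f,\xi]=f\xi-\xi f$.

For a mixed complex $(C,b,B)$, we denote by $\HC^-_*(C)$ the homology of $(C[\![u]\!],b-uB)$, with $u$ of degree $-2$. The Hochschild mixed complex of $\cB$, taken over $R$, defines $\HH_*(\cB)$ and $\HC^-_*(\cB)$. For a morphism $f:\cB\to\cC$, the cone of the induced map of mixed complexes defines $\HH_*(\cC,\cB)$ and $\HC_*^-(\cC,\cB)$. A relative cycle has the form $\Theta-\sigma\gamma$ with $\partial\gamma=0$ and $\partial\Theta=f(\gamma)$, and we say that it \emph{lies over} $\gamma$.

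An algebra $\cB$ is \emph{smooth} if it is perfect over $\cB^e=\cB\otimes_k\cB^{\mathrm{op}}$. A class in $\HH_n(\cB)$ is then the same as a morphism $\cB^\vee[n]\to\cB$ in the derived category of bimodules, where $(-)^\vee$ is the derived bimodule dual.

\begin{definition}[{\cite{BD}, \cite[\S2.1]{BCS}}]\label{def:CY}
Let $f:\cB\to\cC$ be a morphism of smooth algebras.
\begin{enumerate}
\item A class in $\HH_n(\cB)$ is \emph{non-degenerate} if $\cB^\vee[n]\to\cB$ is an equivalence. An \emph{$n$-Calabi--Yau structure on $\cB$} is a class in $\HC^-_n(\cB)$ with non-degenerate image in $\HH_n(\cB)$.
\item A class $[\Theta-\sigma\gamma]\in\HH_{n+1}(\cC,\cB)$ is \emph{non-degenerate} if $[\gamma]$ is non-degenerate and
\[
\cC^\vee[n]\longrightarrow\cB^\vee[n]\otimes^{\mathbb L}_{\cB^e}\cC^e
\overset{\gamma}{\longrightarrow}\cB\otimes^{\mathbb L}_{\cB^e}\cC^e\longrightarrow\cC,
\]
with the null-homotopy given by $\Theta$, is a fiber sequence (the two middle terms being identified). An \emph{$n$-Calabi--Yau structure on $f$} is a class in $\HC^-_{n+1}(\cC,\cB)$ with non-degenerate image in $\HH_{n+1}(\cC,\cB)$.
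\end{enumerate}
\end{definition}

\subsection{Bases and non-degeneracy}

A finite family of homogeneous elements $\xi_i\in e_{v_i}Me_{w_i}$ in a graded $\cB$-bimodule $M$ is a \emph{basis} if the map
\[
\bigoplus_i\cB e_{v_i}\otimes_k e_{w_i}\cB\longrightarrow M,\qquad f\otimes g\longmapsto f\xi_ig,
\]
is bijective. In a list of basis elements, an element $\xi$ that commutes with $R$ stands for the family $(e_v\xi)_{v\in V}$. A basis remains a basis when its members are multiplied, on either side, by units of degree $0$ that commute with $R$.

Let $P_\cB$ be the cone of the inclusion of $\ker(\cB\otimes_R\cB\to\cB)$ into $\cB\otimes_R\cB$. It is a resolution of the bimodule $\cB$, functorial in $\cB$. We write
\[
P_\cB=(\cB\otimes_R\cB)\oplus\Omega_\cB,\qquad \one=1\otimes1,\qquad df=\sigma[f,\one]\in\Omega_\cB .
\]
Then $d$ is the universal derivation of degree $1$ vanishing on $R$, and
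\[
\partial(df)=[f,\one]-d(\partial f).
\]

From now on, each algebra is the path algebra of a finite quiver on $V$, with arrows of degree $0$ or $1$, in which some elements of degree $0$ have been inverted. For such an algebra \emph{the elements $da$, where $a$ runs over the arrows, form a basis of $\Omega_\cB$.} Indeed, derivations into $M$ are sections of the square-zero extension $\cB\oplus M\to\cB$. Since every lift of a unit is a unit, such sections may be prescribed freely on the arrows. Hence $P_\cB$ has the basis $(\one,da)$, and the differential of a basis element involves only basis elements of lower degree. So $P_\cB$ is a finite cofibrant resolution and $\cB$ is smooth.

We compute Hochschild homology with the complex
\[
Y(\cB)=P_\cB\otimes_{\cB^e}P_\cB .
\]
Both $Y(\cB)$ and the Hochschild complex map to $P_\cB\otimes_{\cB^e}\cB$ by natural quasi-isomorphisms, the latter by truncating the bar resolution. Cones of maps $Y(\cB)\to Y(\cC)$ therefore compute relative Hochschild homology. In $Y(\cB)$ we have $\xi f\otimes\eta=\xi\otimes f\eta$, and $f\xi\otimes\eta=\xi\otimes\eta f$ up to the Koszul sign. In particular,
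\begin{equation}\label{eq:move}
\xi\otimes[f,\one]=-[f,\xi]\otimes\one\qquad\text{if $f$ or $\xi$ has degree $0$.}
\end{equation}

Call an element of $M\otimes_{\cB^e}N$ \emph{unimodular} if it can be written as $\sum_i\xi_i\otimes\eta_i$, for bases $\xi_i\in e_{v_i}Me_{w_i}$ of $M$ and $\eta_i\in e_{w_i}Ne_{v_i}$ of $N$. For a morphism $f:\cB\to\cC$, let $K$ be the cone of $\cC\otimes_\cB P_\cB\otimes_\cB\cC\to P_\cC$. Let $\overline K$ be the quotient of $K$ by the sub-bimodule generated by $\one$ and $\sigma\one$. Applying $f$ to the second tensor factor of $\gamma$ turns a relative cycle $\Theta-\sigma\gamma$ into a cycle of $K\otimes_{\cC^e}P_\cC$.

\begin{lemma}\label{lem:nondeg}
\begin{enumerate}
\item A unimodular cycle of $Y(\cB)$ is non-degenerate.
\item A relative cycle $\Theta-\sigma\gamma$ is non-degenerate if both $\gamma$ and the image of $\Theta-\sigma\gamma$ in $\overline K\otimes_{\cC^e}P_\cC$ are unimodular.
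\end{enumerate}
\end{lemma}

\begin{proof}
When $N$ has a basis, $M\otimes_{\cB^e}N$ is the complex of bimodule maps from $N^\vee$ to $M$. The tensor $\sum_i\xi_i\otimes\eta_i$ sends the dual basis $(\eta_i^\vee)$ to $(\pm\xi_i)$. A unimodular cycle is thus an isomorphism, up to shift, which proves~(1).

In~(2), the cycle of $K\otimes_{\cC^e}P_\cC$ is the morphism $P_\cC^\vee[n+1]\to K$ induced by the null-homotopic sequence of Definition~\ref{def:CY}. That sequence is a fiber sequence exactly when this morphism is a quasi-isomorphism. Now $K\to\overline K$ is a quasi-isomorphism, as its kernel is the cone of the identity of $\cC\otimes_R\cC$. The composite $P_\cC^\vee[n+1]\to\overline K$ is an isomorphism by hypothesis.
\end{proof}

\subsection{Cyclic lifts}

\begin{lemma}\label{lem:lift}
Let $C$ be a mixed complex with $H_i(C,b)=0$ for $i>n$. Then $\HC^-_i(C)=0$ for $i>n$, and $\HC^-_n(C)\to H_n(C,b)$ is bijective.
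\end{lemma}

\begin{proof}
In a cycle of $C[\![u]\!]$ of degree $i>n$, the lowest coefficient is a $b$-cycle of degree greater than $n$, hence a $b$-boundary. Subtracting a boundary therefore raises the $u$-adic order. Iterating, we see that the cycle is a boundary. The second claim follows from the exact sequence
$\HC^-_{n+2}(C)\to\HC^-_n(C)\to H_n(C,b)\to\HC^-_{n+1}(C)$.
\end{proof}

\section{Two chains associated with $k[z^{\pm1}]$}\label{sec:Gm}

\subsection{The fundamental cycle}

Let $\cA$ be the algebra corresponding to the dg-category $\coprod_{v\in V}k[z_v^{\pm1}]$, and put $z=\sum_vz_v$. The element
\begin{equation}\label{eq:gamma}
\gamma=dz\,z^{-1}\otimes\one+\one z^{-1}\otimes dz\ \in Y(\cA)
\end{equation}
is unimodular. It is a cycle, because~\eqref{eq:move} gives
\[
\partial\gamma=\big([z,\one]z^{-1}-[z,\one z^{-1}]\big)\otimes\one=0.
\]
Its class is that of the usual Hochschild cycle $z^{-1}\otimes z$, since the two have the same image in $P_\cA\otimes_{\cA^e}\cA$.

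\subsection{Evaluation at $q$}

Let $q=\sum_vq_ve_v$ with $q_v\in k^\times$. Let $\cA_q$ be obtained from $\cA$ by freely adjoining a loop $y_v$ of degree $1$ at each vertex, with $\partial y=z-q$ for $y=\sum_vy_v$.

\begin{lemma}\label{lem:eval}
The groups $\HH_i(\cA_q)$ and $\HC^-_i(\cA_q)$ vanish for $i>0$. Moreover, the element
\[
\Theta_q=\big(dy\,z^{-1}+\one\,q^{-1}yz^{-1}y\big)\otimes\one+\one z^{-1}\otimes dy\ \in Y(\cA_q)
\]
satisfies $\partial\Theta_q=-\gamma$.
\end{lemma}

\begin{proof}
Since $\cA=R\oplus(z-q)\cA$, each element of $\cA_q$ is uniquely of the form $r+(z-q)f+yg$, with $r\in R$ and $f,g\in\cA_q$. The map sending this element to $yf$ is a homotopy between the identity and the projection onto $R$. So $R\to\cA_q$ is a quasi-isomorphism, and $\HH_i(\cA_q)=\HH_i(R)=0$ for $i>0$. Lemma~\ref{lem:lift} gives the vanishing of $\HC^-_i(\cA_q)$.

Next, $\partial(dy)=[y,\one]-dz$, so by~\eqref{eq:move}
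\begin{align*}
\partial\big(dy\,z^{-1}\otimes\one+\one z^{-1}\otimes dy\big)
&=-\gamma+\big([y,\one]z^{-1}-[y,\one z^{-1}]\big)\otimes\one\\
&=-\gamma+\one\,[z^{-1},y]\otimes\one .
\end{align*}
The remaining term of $\Theta_q$ cancels the commutator, because
\[
\partial(yz^{-1}y)=(z-q)z^{-1}y-yz^{-1}(z-q)=-q\,[z^{-1},y].\qedhere
\]
\end{proof}

\section{Multiplicative preprojective algebras}\label{sec:preproj}

Let $Q=(V,E)$ be a finite quiver; loops and multiple edges are allowed. The double $\overline Q$ has arrow set $\overline E=E\sqcup E^*$, with its involution $a\mapsto a^*$. We set $\epsilon=1$ on $E$ and $\epsilon=-1$ on $E^*$. An arrow $a$ with source $s(a)$ and target $t(a)$ lies in $e_{t(a)}\,k\overline Q\,e_{s(a)}$. Let $\cL=k\overline Q_{loc}$ be obtained from $k\overline Q$ by inverting $1+aa^*$ for all $a\in\overline E$.

Fix any total order on $\overline E$ and put
\[
h_a=(1+aa^*)^{\epsilon(a)},\qquad
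l_a=\prod_{b<a}h_b,\qquad m_a=l_ah_a,\qquad
\mu=\prod_{a\in\overline E}h_a,
\]
the products being taken in increasing order. All these elements are units that commute with $R$. The \emph{multiplicative moment map} is the morphism $\cA\to\cL$ sending $z$ to $\mu$, and we denote it by $\mu$ as well. When $E$ precedes $E^*$, it is the morphism of \cite[Theorem 4.8]{BCS}:
\[
z_v\longmapsto\prod_{e\in E,\ t(e)=v}(e_v+ee^*)\prod_{e\in E,\ s(e)=v}(e_v+e^*e)^{-1}.
\]

\subsection{The logarithmic derivative of the moment map}

From $(1+aa^*)a=a(1+a^*a)$ we get $h_aa=ah_{a^*}^{-1}$. Hence the following two expressions agree, and define $x_a\in e_{t(a)}\cL e_{s(a)}$:
\begin{equation}\label{eq:x}
x_a=l_a\,a\,m_{a^*}^{-1}=m_a\,a\,l_{a^*}^{-1}.
\end{equation}
We also define $\omega_a\in e_{s(a)}\Omega_\cL e_{t(a)}$ by
\[
\omega_e=m_{e^*}\,de^*\,m_e^{-1},\qquad
\omega_{e^*}=-l_e\,de\;l_{e^*}^{-1}\qquad(e\in E).
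\]

\begin{proposition}\label{prop:key}
The families $(\omega_a)_{a\in\overline E}$ and $(dx_a)_{a\in\overline E}$ are bases of $\Omega_\cL$, and
\begin{equation}\label{eq:key}
d\mu\,\mu^{-1}=\sum_{a\in\overline E}[x_a,\omega_a].
\end{equation}
\end{proposition}

\begin{proof}
The Leibniz rule and the identity $dh_{e^*}=-h_{e^*}\,d(e^*e)\,h_{e^*}$ give
\[
d\mu\,\mu^{-1}=\sum_{a\in\overline E}l_a\,dh_a\,m_a^{-1}
=\sum_{e\in E}\Big(l_e\,d(ee^*)\,m_e^{-1}-m_{e^*}\,d(e^*e)\,l_{e^*}^{-1}\Big).
\]
Using both expressions in~\eqref{eq:x}, we find
\begin{align*}
[x_e,\omega_e]&=l_e\,(e\,de^*)\,m_e^{-1}-m_{e^*}\,(de^*\,e)\,l_{e^*}^{-1},\\
[x_{e^*},\omega_{e^*}]&=l_e\,(de\,e^*)\,m_e^{-1}-m_{e^*}\,(e^*de)\,l_{e^*}^{-1}.
\end{align*}
Adding these proves~\eqref{eq:key}.

The $\omega_a$ are the $da^*$ multiplied by units that commute with $R$, so they form a basis. For the $dx_a$, it suffices to show that $a\mapsto x_a$ extends to an automorphism of $\cL$. Let $\bar l_a$ be the product of the $h_b$, $b<a$, in decreasing order. Put $\bar m_a=h_a\bar l_a$ and
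\[
\bar x_a=\bar l_a^{-1}a\,\bar m_{a^*}=\bar m_a^{-1}a\,\bar l_{a^*}.
\]
Then $x_ax_{a^*}=l_a\,aa^*\,l_a^{-1}$ and $\bar x_a\bar x_{a^*}=\bar l_a^{-1}aa^*\,\bar l_a$. Thus $1+x_ax_{a^*}$ and $1+\bar x_a\bar x_{a^*}$ are units, and there are endomorphisms $\theta,\bar\theta$ of $\cL$ with $\theta(a)=x_a$ and $\bar\theta(a)=\bar x_a$. They satisfy $\theta(h_a)=m_al_a^{-1}$ and $\bar\theta(h_a)=\bar l_a^{-1}\bar m_a$. Products of these elements telescope:
\[
\theta(\bar l_a)=l_a,\qquad\theta(\bar m_a)=m_a,\qquad
\bar\theta(l_a)=\bar l_a,\qquad\bar\theta(m_a)=\bar m_a .
\]
Therefore $\theta\bar\theta(a)=l_a^{-1}x_am_{a^*}=a$ and $\bar\theta\theta(a)=\bar l_a\bar x_a\bar m_{a^*}^{-1}=a$.
\end{proof}

\subsection{The relative Calabi--Yau structure}

\begin{theorem}\label{thm:relative}
The moment map $\mu:\coprod_{v\in V}k[z_v^{\pm1}]\to k\overline Q_{loc}$ carries a $1$-Calabi--Yau structure. More precisely, there is exactly one class in $\HC^-_2(\cL,\cA)$ whose Hochschild class lies over $[z^{-1}\otimes z]$, and it is a $1$-Calabi--Yau structure.
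\end{theorem}

\begin{proof}
Put
\[
\Theta=\sum_{a\in\overline E}\omega_a\otimes dx_a\ \in Y(\cL).
\]

\emph{The homotopy.} By~\eqref{eq:move} and~\eqref{eq:key},
\[
\partial\Theta=\sum_a\partial\omega_a\otimes dx_a-\sum_a\omega_a\otimes[x_a,\one]
=\sum_a\partial\omega_a\otimes dx_a+d\mu\,\mu^{-1}\otimes\one .
\]
Comparing with~\eqref{eq:gamma}, we see that the cycle $\mu(\gamma)-\partial\Theta$ lies in $(\cL\otimes_R\cL)\otimes_{\cL^e}\Omega_\cL$. The differential is injective on this summand, because $\partial$ is injective on $\Omega_\cL$ and $\cL\otimes_R\cL$ is a projective bimodule. Hence $\partial\Theta=\mu(\gamma)$, and $\Theta-\sigma\gamma$ is a relative cycle.

\emph{Non-degeneracy.} We apply Lemma~\ref{lem:nondeg}(2). Here $\overline K$ has the basis $(da,\sigma dz)$, and the image of $\Theta-\sigma\gamma$ in $\overline K\otimes_{\cL^e}P_\cL$ is
\[
\sum_a\omega_a\otimes dx_a-(\sigma dz)\,\mu^{-1}\otimes\one .
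\]
This tensor is unimodular by Proposition~\ref{prop:key}, and $\gamma$ is unimodular too.

\emph{The cyclic lift.} The resolutions $P_\cA$ and $P_\cL$ lie in degrees $0$ and $1$, so $\HH_i(\cA)=\HH_i(\cL)=0$ for $i\ge2$. Consequently $\HH_i(\cL,\cA)=0$ for $i\ge3$, and $\HH_2(\cL,\cA)\to\HH_1(\cA)$ is injective. By Lemma~\ref{lem:lift}, the map $\HC_2^-(\cL,\cA)\to\HH_2(\cL,\cA)$ is bijective. This gives both existence and uniqueness.
\end{proof}

\subsection{Reduction}

For $q\in(k^\times)^V$, the dg-algebra $\Upsilon=\Upsilon^q(Q)$ is obtained from $\cL$ by freely adjoining a loop $y_v$ of degree $1$ at each vertex, with $\partial y=\mu-q$. (In~\cite{BCS} this loop is called $z'_v$ and has cohomological degree $-1$.) Its zeroth homology is the multiplicative preprojective algebra $\Lambda^q(Q)=\cL/(\mu-q)$. The moment map extends to a morphism $\cA_q\to\Upsilon$ that fixes $y$.

\begin{theorem}\label{thm:absolute}
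For every finite quiver $Q$ and every $q\in(k^\times)^V$, the dg-algebra $\Upsilon^q(Q)$ carries a $2$-Calabi--Yau structure. Its Hochschild class is represented by
\[
\Gamma=\big(dy\,\mu^{-1}+\one\,q^{-1}y\mu^{-1}y\big)\otimes\one
+\sum_{a\in\overline E}\omega_a\otimes dx_a+\one\mu^{-1}\otimes dy .
\]
\end{theorem}

\begin{proof}
In $Y(\Upsilon)$ we have $\Gamma=\Theta+\Theta_q$. Since $\partial\Theta=\mu(\gamma)$ and $\partial\Theta_q=-\mu(\gamma)$ there, $\Gamma$ is a cycle.

By Proposition~\ref{prop:key} and extension of scalars, both $(\one,dx_a,dy)$ and $(dy\,\mu^{-1},\omega_a,\one\mu^{-1})$ are bases of $P_\Upsilon$. Adding $\one\,q^{-1}y\mu^{-1}y$ to $dy\,\mu^{-1}$ is a triangular change of basis. So $\Gamma$ is unimodular, hence non-degenerate by Lemma~\ref{lem:nondeg}(1).

To lift $[\Gamma]$, consider the commutative diagram
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix{
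\HC_2^-(\cL,\cA)\ar[r]\ar[d]&\HC_2^-(\Upsilon,\cA_q)\ar[d]&\HC_2^-(\Upsilon)\ar[l]_-{\sim}\ar[d]\\
\HH_2(\cL,\cA)\ar[r]&\HH_2(\Upsilon,\cA_q)&\HH_2(\Upsilon),\ar[l]_-{\sim}
}}
\end{equation}
in which the two marked arrows are bijective by Lemma~\ref{lem:eval}. The top row carries the class of Theorem~\ref{thm:relative} to a class $c\in\HC^-_2(\Upsilon)$. The bottom row carries $[\Theta-\sigma\gamma]$ to $[\Gamma]$, because in the cone of $Y(\cA_q)\to Y(\Upsilon)$ we have
\[
\Theta-\sigma\gamma+\partial(\sigma\Theta_q)=\Theta+\Theta_q=\Gamma .
\]
Thus $c$ lifts $[\Gamma]$ and is a $2$-Calabi--Yau structure.
\end{proof}

\section{Comparison with the structures obtained by fusion}\label{sec:comparison}

Suppose that $k$ has characteristic zero and that $E$ precedes $E^*$. The relative structure built by fusion in~\cite{BCS} lies over the class of $\frac12(z^{-1}\otimes z-z\otimes z^{-1})$, which equals $[z^{-1}\otimes z]$ by \cite[\S3.1.2]{BCS}. The uniqueness in Theorem~\ref{thm:relative} shows that it is our structure, up to an overall sign that depends on conventions.

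The structure on $\Upsilon^q(Q)$ in~\cite{BCS} is glued from this relative structure and a null-homotopy over $\cA_q$. A class glued in this way has the same image in $\HC^-_2(\Upsilon,\cA_q)$ as the relative class. By the top row of~\eqref{eq:diagram}, it is therefore the class $c$ above, up to the same sign.

The tensors $\Theta$ and $\Gamma$ are thus closed formulas, valid for every quiver, for the Hochschild classes underlying the structures of~\cite{BCS}. These are the structures compared in~\cite{BCS2} with the quasi-hamiltonian geometry of multiplicative quiver varieties.

\end{document}
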